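\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\Pr{{\sf P}}
\def\E{{\sf E}}
\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{\bf Discrete Quantitative Nodal Theorem\\ for Multiple Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz proved that if the second Laplacian eigenvalue of a graph is simple,
then the positive and negative supports of its eigenvector induce weighted
expanders. We remove the assumption of simplicity: some eigenvector belonging
to $\lambda_2$ has expansion at least $\delta\gamma$ on both supports, where
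$\gamma$ is the gap to the next \emph{distinct} eigenvalue and $\delta>0$ is an
absolute constant. Every $\lambda_k$ has an eigenvector whose supports can be
cut into only $O(k)$ sets of expansion less than $\delta\gamma$. These bounds
do not depend on the multiplicity, and they are optimal up to the constants.
\end{abstract}

\section{Introduction}

On a manifold, Courant's Nodal Theorem holds whatever the multiplicity of the
eigenvalue. On a graph, multiplicity matters. Let
$0=\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the Laplacian, and
suppose that
\begin{equation}\label{EQ:GAP}
\lambda_k=\dots=\lambda_{k+r-1}<\lambda_{k+r},
\qquad \gamma=\lambda_{k+r}-\lambda_k .
\end{equation}
The positive and negative supports of an eigenvector belonging to $\lambda_k$
have together at most $k+r-1$ connected components, called {\it nodal domains}
(Davies, Gladwell, Leydold and Stadler \cite{DGLS}, following Fiedler
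\cite{Fied}). Stars attain this bound.

The loss of $r-1$ disappears if we may choose the eigenvector. Van der Holst
\cite{vdH} showed that in a connected graph, an eigenvector of minimal support
belonging to $\lambda_2$ has two nodal domains. Gladwell and Zhu \cite{GZ}
found an orthonormal eigenbasis whose $k$-th member has at most $k$ nodal
domains. For related results see Urschel \cite{Ur} and Friedman, Ling and Saha
\cite{FLS}.

These theorems are about connectivity. Lov\'asz \cite{Lov} replaced
connectivity by expansion, in the spirit of the discrete Cheeger inequality
\cite{AM}. Let $N_c(y)$ be the largest total number of sets of expansion less
than $c$ into which the two supports of $y$ can be cut, where node $i$ has
weight $y_i^2$ (exact definitions follow below). His theorem, applied at the
index $k+r-1$, reads as follows.

\begin{theorem}[Lov\'asz]\label{THM:LOV}
Every eigenvector $y$ belonging to $\lambda_k$ satisfies
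$N_{\gamma/2}(y)\le k+r-1$.
\end{theorem}

So both supports induce expanders if $k=2$ and $r=1$. If $\lambda_2=\lambda_3$,
as is usual in graphs with many symmetries, no such conclusion follows.
Choosing an eigenvector of minimal support does not help
(Example~\ref{EXA:MIN}).

In this note we remove the multiplicity from Theorem \ref{THM:LOV}. There are
absolute constants $\delta,C>0$ such that a suitable eigenvector satisfies
\[
N_{\delta\gamma}(y)=2\quad\text{if }k=2,
\qquad\qquad N_{\delta\gamma}(y)<Ck\quad\text{for every }k.
\]
The expansion cannot be raised above $\gamma$ (Example~\ref{EXA:STAR}), and
paths show that the count cannot be lowered below $k$. We also obtain the exact
count $k$ for every $k$, with an expansion that depends on $k$ and $r$. For
$k\ge3$ we do not know whether the exact count holds with an expansion
independent of $r$.

\section{The main result}

Let $G=(V,E)$ be a graph with Laplacian $L$. Products, absolute values and
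other functions of vectors in $\R^V$ are taken coordinatewise, $\|x\|$ is the
Euclidean norm, and $x=x_+-x_-$ is the decomposition into positive and negative
parts.

We use the notions of \cite{Lov}. For $y\in\R^V$, let $G_y^+$ and $G_y^-$ be
the subgraphs induced by $\supp(y_+)$ and $\supp(y_-)$, and let
$w(S)=\sum_{i\in S}y_i^2$. The {\it expansion} of a nonempty set $S$ of nodes
of $G_y^+$ is
\[
\Psi(S)=\frac1{w(S)}\sum_{ij\in E(G_y^+):\ i\in S,\ j\notin S}y_iy_j .
\]
We call $G_y^+$ a {\it $c$-expander} if $\Psi(S)\ge c$ whenever $S$ carries at
most half of its weight. The same definitions apply to $G_y^-$. Then $N_c(y)$
is the largest number of classes in a partition of $\supp(y)$ in which every
class $S$ lies in $G_y^+$ or in $G_y^-$ and has $\Psi(S)<c$. (In the language
of \cite{Lov}, it is the maximum of $a+b$ such that $G_y^+$ is
$(a,c)$-partitionable and $G_y^-$ is $(b,c)$-partitionable.)

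We will prove a spectral statement that is stronger than expansion. The formula
\[
D_y(yf)=\sum_{ij\in E}(y_iy_j)_+\,(f_i-f_j)^2\qquad(f\in\R^V)
\]
defines a positive semidefinite quadratic form $D_y$ on the Euclidean space
$\R^{\supp(y)}$. It is the direct sum of a form on $\supp(y_+)$ and a form on
$\supp(y_-)$, and it vanishes on $y_+$ and $y_-$. Let
$\nu_1(y)\le\nu_2(y)\le\dots$ be its eigenvalues, with $\nu_j(y)=\infty$ for
$j>|\supp(y)|$. If $f$ is constant on each class of a partition as above and
$yf\ne0$, then $(f_i-f_j)^2\le2f_i^2+2f_j^2$ gives
\begin{equation}\label{EQ:EASY}
D_y(yf)<2c\|yf\|^2 .
\end{equation}
Hence $\nu_m(y)\ge2c$ implies $N_c(y)<m$.

Assume \eqref{EQ:GAP}. Let $U$ be spanned by any orthonormal eigenvectors
belonging to $\lambda_1,\dots,\lambda_{k-1}$, the first of which is constant.
Let $W$ be the part of the eigenspace of $\lambda_k$ orthogonal to $U$, so that
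$\dim W=r$, and let $\Sph$ be the unit sphere of $W$.

\begin{theorem}\label{THM:MAIN}
There are absolute constants $\delta>0$ and $C\in\mathbb N$ such that the
following hold for every graph.

{\rm(a)} Some $y\in\Sph$ satisfies $\nu_{Ck}(y)\ge2\delta\gamma$, and hence
$N_{\delta\gamma}(y)<Ck$.

{\rm(b)} If $k=2$, then some $y\in\Sph$ satisfies $\nu_3(y)\ge2\delta\gamma$,
and hence $N_{\delta\gamma}(y)=2$.
\end{theorem}

The difficulty is that a set of small expansion may carry only a tiny part of
the weight. Supposing that all eigenvectors have many such sets, we rescale the
sets to equal weight, continuously in $y$ (Lemma~\ref{LEM:EQUAL}). By the
Borsuk--Ulam Theorem, some rescaled vector comes close to any prescribed
$k$-dimensional subspace of $W$. Lemma~\ref{LEM:SUB} supplies a subspace from
which we can reach a contradiction. A Borsuk-type theorem was applied to an
eigenspace by Lov\'asz and Schrijver \cite{LS}. Splitting a spectral embedding
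into length and direction, as in Lemma~\ref{LEM:EQUAL}, is familiar from Lee,
Oveis Gharan and Trevisan \cite{LOT}.

We use three classical theorems in the following forms.
\begin{itemize}
\item {\it Borsuk--Ulam.} An odd continuous map from the unit sphere of $\R^r$
to $\R^{r-1}$ has a zero.
\item {\it Sudakov--Fernique} \cite[Section 7.2]{Ver}. If two centered Gaussian
processes satisfy $\E(X_u-X_v)^2\le\E(Y_u-Y_v)^2$ for all $u,v$, then
$\E\sup X_u\le\E\sup Y_u$.
\item {\it Milman} \cite[Chapter 2]{MS}. For every $\theta>0$ there is a
$b(\theta)>0$ such that if $k\le b(\theta)r$, then every $1$-Lipschitz function
on the unit sphere of $\R^r$ is within $\theta$ of its median on the unit
sphere of some $k$-dimensional subspace.
\end{itemize}

Let $P$ be the orthogonal projection onto $W$. Set $d_i=P_{ii}$ and
$d(A)=\sum_{i\in A}d_i$. Then $d(V)=r$, $\sum_jP_{ij}^2=d_i$, and
$|x_i|\le\sqrt{d_i}\,\|x\|$ for $x\in W$.

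For $y\in\Sph$, the equation $(L-\lambda_kI)y=0$ gives the standard identity
\[
\langle yf,(L-\lambda_kI)yf\rangle=\sum_{ij\in E}y_iy_j(f_i-f_j)^2 .
\]
The right side is at most $D_y(yf)$, and so
\begin{equation}\label{EQ:DIST}
\gamma\dist(x,W)^2\le D_y(x)\qquad(x\in\R^{\supp(y)},\ x\perp U).
\end{equation}
Every $(k+r)$-dimensional space contains a nonzero vector orthogonal to $U+W$.
Thus
\begin{equation}\label{EQ:LOV}
\nu_{k+r}(y)\ge\gamma\qquad(y\in\Sph),
\end{equation}
which is the spectral form of Theorem \ref{THM:LOV}.

The first lemma holds for every subspace $W$ of $\R^V$.

\begin{lemma}\label{LEM:SUB}
There is an absolute constant $C_0\ge1$ such that for $1\le k\le r$, the space
$W$ has a $k$-dimensional subspace $T$ with one of the following properties.

{\rm(A)} There is a set $A\subseteq V$ with $d(A)\le C_0k$ such that
$\|z\one_A\|\ge\|z\|/C_0$ for all $z\in T$.

{\rm(B)} $\|x\|\le10^{-3}\|z\|+C_0\|(|x|-z_+)_+\|$ for all $x\in W$ and
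$z\in T$.
\end{lemma}

\begin{proof}
Let $\theta=10^{-4}$. We choose a small absolute constant $\eta\le1/2$, set
$K=\eta^{-2}$ and $\kappa=\eta^4$, and then take $C_0$ large enough. If
$r\le C_0k$, then (A) holds with $A=V$, so assume that $r>C_0k$. Delete the
nodes with $d_i=0$, and let $\rho_{ij}=P_{ij}/\sqrt{d_id_j}\in[-1,1]$.

\medskip\noindent{\bf Case 1:} $\sum_{i,j}P_{ij}^2|\rho_{ij}|\ge\kappa r$.
Let $B_i=\{j:|\rho_{ij}|\ge\kappa/2\}$. Since $\sum_jd_j\rho_{ij}^2=1$, we have
$d(B_i)\le4/\kappa^2$. For every set $Z$ with $d(Z)\le\kappa r/4$,
\[
\sum_i\sum_{j\in B_i\setminus Z}P_{ij}^2\ge\frac{\kappa r}2-d(Z)
\ge\frac\kappa4\sum_id_i .
\]
So for some $i$, the unit vector $(P_{ij}/\sqrt{d_i})_{j\in V}\in W$ has
squared norm at least $\kappa/4$ on $B_i\setminus Z$.

Let $q=\lceil32k/\kappa^2\rceil$; we have $4q/\kappa^2\le\kappa r/4$ if $C_0$
is large. Hence we can greedily choose disjoint sets $A_1,\dots,A_q$ such that
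each matrix $H_l=P\diag(\one_{A_l})P$ has trace at most $4/\kappa^2$ and norm
at least $\kappa/4$. Let $A=\bigcup_l A_l$ and $H=\sum_lH_l$. Then
$0\preceq H\preceq I$, and since the $H_l$ are positive semidefinite,
\[
\tr H=d(A)\le4q/\kappa^2,\qquad \tr H^2\ge\sum_l\tr H_l^2\ge q\kappa^2/16 .
\]
The eigenvalues of $H$ below $\kappa^4/128$ contribute at most $q\kappa^2/32$
to $\tr H^2$. So there are at least $q\kappa^2/32\ge k$ other eigenvalues. The
span of $k$ corresponding eigenvectors satisfies (A).

\medskip\noindent{\bf Case 2:} $\sum_{i,j}P_{ij}^2|\rho_{ij}|<\kappa r$.
For $z\in W$, let
\[
\Gamma(z)=\sup_{x\in W}\big(\|x\|-K\|(|x|-z_+)_+\|\big).
\]
This function is positively homogeneous and $K$-Lipschitz, and
$0\le\Gamma(z)\le\|z\|$. Let $z$ be a standard Gaussian vector in $W$, and let
$\pi$ be the probability of the event $\Gamma(z)>\theta\sqrt r$. It suffices to
prove that $\pi\le1/4$. Indeed, $\Pr(\|z\|<\sqrt r/2)\le1/8$ as $r$ is large,
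so the median of $\Gamma$ on $\Sph$ is then at most $2\theta$. Milman's
theorem, applied to $\Gamma/K$, gives a $k$-dimensional subspace on which
$\Gamma(z)\le3\theta\|z\|$, and this implies (B).

On the event in question, choose $x\in W$ as a measurable function of $z$ so
that $e=(|x|-z_+)_+$ satisfies $\|x\|-K\|e\|>\theta\sqrt r$, and set
$v=x/\|x\|$. Outside the event set $v=0$. The vector $|x|-e=\min(|x|,z_+)$ has
norm at least $\|x\|/2$, and its inner product with $z$ is at least its squared
norm. So $\langle|v|,z\rangle\ge\theta\sqrt r/4-\|z\|/K$ on the event, and
\begin{equation}\label{EQ:LOWER}
\E\langle|v|,z\rangle\ge\Big(\frac{\pi\theta}4-\frac1K\Big)\sqrt r .
\end{equation}

For an upper bound, write $z=\sqrt{1-\eta^2}\,z'+\eta z''$ with independent
standard Gaussian vectors $z',z''\in W$. Since $\E(z''\mid z)=\eta z$,
\begin{equation}\label{EQ:COND}
\eta\,\E\langle|v|,z\rangle=\E\langle|v|,z''\rangle .
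\end{equation}
Let $B=\{i:z_i'<0\}$ and $J=P\diag(\one-2\one_B)P$. These depend on $z'$ only.
The signs of $z_i'$ and $z_j'$ have correlation
$\arcsin\rho_{ij}/\arcsin 1\le|\rho_{ij}|$, and so $\E\tr J^2\le\kappa r$. Fix
$z'$, and compare the processes $\langle|Ju|,z''\rangle$ and
$\langle Ju,z''\rangle$, where $u$ ranges over the unit ball of $W$. As
$\|P(|Ju|-|Ju'|)\|\le\|Ju-Ju'\|$, the Sudakov--Fernique inequality applies.
Averaging over $z'$ gives
\begin{equation}\label{EQ:SF}
\E\langle|Jv|,z''\rangle\le\E\|Jz''\|\le\sqrt{\kappa r}.
\end{equation}

Next we show that $Jv$ is close to $v$. If $z_i'<0<z_i$, then
$z_i\le\eta z_i''$ and $|z_i'|\le\eta z_i''/\sqrt{1-\eta^2}$. Given $z''$, this
has probability at most $\eta(z_i'')_+/\sqrt{d_i}$. Hence
\[
\E\|z_+\one_B\|^2\le\eta^3\sum_i\E(z_i'')_+^3/\sqrt{d_i}\le\eta^3r .
\]
Now $v-Jv=2P(v\one_B)$, and $|x|\le z_++e$ implies that
$\|v\one_B\|\le1/K+\|z_+\one_B\|/(\theta\sqrt r)$. By Cauchy--Schwarz,
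\[
\E\langle|v|-|Jv|,z''\rangle
\le\Big(\frac2K+\frac{2\eta^{3/2}}\theta\Big)\sqrt r .
\]
Together with \eqref{EQ:LOWER}--\eqref{EQ:SF}, this yields
$\pi\theta/4\le\eta^2+3\eta+2\sqrt\eta/\theta$. So $\pi\le1/4$ if $\eta$ is
small enough.
\end{proof}

Let $s=(1-\exp(-2))/2=0.432\dots$; note that $9s/8<1$.

\begin{lemma}\label{LEM:EQUAL}
Suppose that $\nu_m(y)<c$ for all $y\in\Sph$, where $m\ge2$. Then there is an
odd continuous map assigning to every $y\in\Sph$ a unit vector
$g=g(y)\in\R^{\supp(y)}$ with $gy\ge0$ and $D_y(g)\le c$. If $k\ge2$, then
$\|g_+\|^2,\|g_-\|^2\ge1/m$. Moreover, for every $y$ there are a random vector
$h\in[-1,1]^V$ and a random number $\Delta\ge0$ such that
\begin{itemize}
\item[\rm(i)] $\E h_i^2=s$ for all $i\in V$;
\item[\rm(ii)] $\E\langle gh,v\rangle^2\le\frac{9s}{8m}\|v\|^2$ for all
$v\in\R^V$;
\item[\rm(iii)] $\E\Delta\le2c$, and $D_y(g\varphi(h))\le\Delta$ for all
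$1$-Lipschitz maps $\varphi:[-1,1]\to[-1,1]$.
\end{itemize}
\end{lemma}

Since $D_y$ is a direct sum, the bound on $D_y(g)$ and properties (ii) and
(iii) also hold with $g_+$ or $g_-$ in place of $g$.

\begin{proof}
For each $z\in\Sph$, choose orthonormal eigenvectors $zf_1,\dots,zf_m$ of $D_z$
with eigenvalues less than $c$, where each $f_l$ is supported in $\supp(z_+)$
or in $\supp(z_-)$. If $k\ge2$, then $z\perp\one$, and we take the first two
proportional to $z_+$ and $z_-$. Consider those $y\in\Sph$ for which
\begin{itemize}
\item on $\supp(z)$, the sign pattern of $y$ is that of $z$ or that of $-z$;
\item $D_y(yf_l)<c\|yf_l\|^2$ for all $l$;
\item the Gram matrix of the vectors $yf_l/\|yf_l\|$ has norm less than $9/8$.
\end{itemize}
As $D_y(yf)$ is continuous in $y$, these vectors form a centrally symmetric
open neighborhood of $z$. Take a finite subcover, with functions $f_{\alpha l}$
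belonging to its member $\alpha$, and a subordinate partition of unity by even
continuous functions $\chi_\alpha$. Define
\[
F_i=\Big(\sqrt{\chi_\alpha(y)/m}\ \frac{f_{\alpha l}(i)}{\|yf_{\alpha l}\|}
\Big)_{\alpha,l},\qquad a_i=\|F_i\|,\qquad g_i=y_ia_i,
\]
where coordinates with $\chi_\alpha(y)=0$ are $0$. Then $g$ is an odd
continuous function of $y$, and $\|g\|=1$. If $k\ge2$, then each $\alpha$
contributes at least $\chi_\alpha(y)/m$ to both $\|g_+\|^2$ and $\|g_-\|^2$.

Write $F_i=a_iu_i$ with unit vectors $u_i$. We have
\begin{equation}\label{EQ:POLAR}
\sum_{ij\in E}(y_iy_j)_+\big((a_i-a_j)^2+a_ia_j\|u_i-u_j\|^2\big)
=\sum_{ij\in E}(y_iy_j)_+\|F_i-F_j\|^2\le c,
\end{equation}
and in particular $D_y(g)\le c$. By the condition on the Gram matrices, the
matrix $\Sigma_{ij}=g_ig_j\langle u_i,u_j\rangle$ satisfies
$\Sigma\preceq\frac9{8m}I$.

Let $\xi$ be a standard Gaussian vector, and put
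$h_i=\sin\langle u_i,\xi\rangle$. Then
\[
\E h_ih_j=\exp(-1)\sinh\langle u_i,u_j\rangle=\langle u_i,u_j\rangle Q_{ij},
\qquad Q_{ij}=\exp(-1)\sum_{l\ge0}\frac{\langle u_i,u_j\rangle^{2l}}{(2l+1)!}.
\]
This gives (i). By Schur's product theorem, $Q$ is positive semidefinite, and
the entrywise product satisfies
$\Sigma\circ Q\preceq\frac9{8m}I\circ Q=\frac{9s}{8m}I$. This is (ii). Finally,
\[
\big(a_i\varphi(h_i)-a_j\varphi(h_j)\big)^2
\le2(a_i-a_j)^2+2a_ia_j\langle u_i-u_j,\xi\rangle^2 .
\]
Let $\Delta$ be the sum of the right sides over the edges, with weights
$(y_iy_j)_+$. Then (iii) follows from \eqref{EQ:POLAR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}(a)]
Let $m=Ck$ and $c=\eps^2\gamma$, where $C\ge2$ is large and $\eps>0$ is small.
If $r<k$, we are done by \eqref{EQ:LOV}. Otherwise take $T$ from
Lemma~\ref{LEM:SUB}. Suppose that $\nu_m(y)<c$ for all $y\in\Sph$, and apply
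Lemma~\ref{LEM:EQUAL}.

The space $U+(W\cap T^\perp)$ has dimension $r-1$. By the Borsuk--Ulam Theorem,
$g=g(y)$ is orthogonal to it for some $y$. Then $z=Pg$ lies in $T$, and
$\|g-z\|\le\eps$ by \eqref{EQ:DIST}. Replacing $y$ by $-y$ if necessary, we may
assume that $\|g_+\|^2\ge1/2$.

Let $X$ be either $gh$ or $g_+h$. We claim that
\begin{equation}\label{EQ:NEAR}
\big(\E\dist(X,W)^2\big)^{1/2}\le\eps':=\sqrt2\,\eps+C^{-1/2}.
\end{equation}
The random variables $\langle X,u\rangle$ $(u\in U)$ form a space of dimension
less than $k$. Let $(\zeta_l)$ be an orthonormal basis of it, and put
$b_l=\E(\zeta_lX)$ and $X'=X-\sum_l\zeta_lb_l$. Then $X'\perp U$ almost surely,
and
\[
\E D_y(X')=\E D_y(X)-\sum_lD_y(b_l)\le2c .
\]
So $\E\dist(X',W)^2\le2\eps^2$ by \eqref{EQ:DIST}. By (ii),
$\|b_l\|^2=\E\zeta_l\langle X,b_l\rangle\le\|b_l\|/\sqrt m$. Hence
$\E\|X-X'\|^2=\sum_l\|b_l\|^2\le k/m$, which proves \eqref{EQ:NEAR}.

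If (A) holds, take $X=gh$. Applying (ii) to the columns of $P$, we get
$\E\|\one_A(PX)\|^2\le d(A)/m\le C_0/C$. By (i) and \eqref{EQ:NEAR},
\[
\sqrt s\,\Big(\frac{1-\eps}{C_0}-\eps\Big)\le\sqrt s\,\|g\one_A\|
=\big(\E\|X\one_A\|^2\big)^{1/2}\le\sqrt{C_0/C}+\eps' .
\]
If (B) holds, take $X=g_+h$ and apply (B) to $x=PX$. Since $|X|\le g_+$, we get
\[
\sqrt{s/2}\le\big(\E\|X\|^2\big)^{1/2}\le10^{-3}+(C_0+1)\eps'+C_0\eps .
\]
Both inequalities fail for suitable absolute constants $C$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:MAIN}(b)]
Now $U=\R\one$, and by \eqref{EQ:LOV} we may assume that $r\ge2$. Suppose that
$\nu_3(y)<c=\eps^2\gamma$ for all $y\in\Sph$, and apply Lemma~\ref{LEM:EQUAL}
with $m=3$. All implied constants below are absolute, and $\eps$ is
sufficiently small. We first show that every eigenvector can be reweighted on
one of its supports while staying close to $W$.

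\medskip\noindent{\bf Claim.} {\it Let $z\in\Sph$. After replacing $z$ by $-z$
if necessary, the following holds. For every probability distribution $p$ on
$V$ there are $t\in[-\frac12,\frac12]^V$ and $\beta\in[\sqrt{2/3},\sqrt2]$ such
that
\[
\sum_ip_it_i\ge0,\qquad\sum_ip_it_i^2\ge10^{-4},\qquad
\langle z_+^2,t\rangle=O(\eps),
\]
and $f=\beta\sqrt{1+t}$ satisfies $\dist(z_+f-z_+,W)=O(\eps)$.}

\medskip
Let $\widehat g$ be the unit vector in the direction of
$g_+/\langle g_+,\one\rangle-g_-/\langle g_-,\one\rangle$. It is an odd
continuous function of $y$, and it is orthogonal to $\one$. Since
$D_y(g_\pm)\le3c\|g_\pm\|^2$, we have $\dist(\widehat g,W)\le\sqrt3\,\eps$. By
the Borsuk--Ulam Theorem, $P\widehat g\in\R z$ for some $y$. Choose the sign of
$y$ so that $\|g_+\|^2\ge1/2$, and then the sign of $z$ so that
$\|\widehat g-z\|=O(\eps)$. Thus
\begin{equation}\label{EQ:ZG}
\|z_+-\mu g_+\|=O(\eps)\qquad\text{for some }0<\mu\le\sqrt2 .
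\end{equation}

Let $\bar h=\langle g_+^2,h\rangle/\|g_+\|^2$ and $t=(h-\bar h\one)/4$, so that
$\langle g_+^2,t\rangle=0$. By (ii), $\E\bar h^2\le3s/4$. So (i) gives, for
every node $i$,
\[
\E t_i^2\ge\frac s{16}\Big(1-\frac{\sqrt3}2\Big)^2>4\cdot10^{-4}.
\]
As $\E\Delta\le2c$, there is an outcome with
$\sum_ip_it_i^2\ge10^{-4}(1+\Delta/c)$. Fix it, and note that
$\Delta\le2500c$. Replace $t$ by $-t$ if $\sum_ip_it_i<0$.

Choose $\beta$ so that $x=g_+(f-1)$ is orthogonal to $\one$; then
$\sqrt{2/3}\le\beta\le\sqrt2$. The vector $\frac12\sqrt{1+t}$ has the form
$\varphi(h)$ in (iii), and so $D_y(x)^{1/2}\le2\beta\sqrt\Delta+\sqrt c$. Hence
$\dist(x,W)=O(\eps)$ by \eqref{EQ:DIST}. The Claim follows by \eqref{EQ:ZG}.

\medskip
Note that $1/\sqrt3\le f_i\le\sqrt3$ and $|f_i-f_j|\ge|t_i-t_j|/3$. Let $T$ be
the $2$-dimensional subspace given by Lemma~\ref{LEM:SUB}.

Suppose first that (B) holds. By continuity, the unit circle of $T$ contains a
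vector $z$ with $\|z_+\|^2=\|z_-\|^2=1/2$. Apply the Claim with $p=2z_+^2$, and
let $x=z_+(f-1)$. Then
\[
\|x\|^2\ge\tfrac12{\sf Var}_p(f)\ge\tfrac1{18}{\sf Var}_p(t)
\ge\tfrac1{18}\cdot10^{-4}-O(\eps),
\]
so $\|x\|>2\cdot10^{-3}$. But $|x|\le z_+$ and $\dist(x,W)=O(\eps)$, so (B)
applied to $Px$ gives $\|x\|\le10^{-3}+O(\eps)$, a contradiction.

Suppose next that (A) holds. We use the Claim repeatedly to make an eigenvector
more concentrated than is possible. By continuity, there is a unit vector
$z^0\in T$ with $\|z^0_+\one_A\|=\|z^0_-\one_A\|\ge1/(2C_0)$. Let
$W'=W+\R z^0_+$, and let $d'$ be the diagonal of the orthogonal projection onto
$W'$. Then $d'\ge d$ and $d'(A)\le2C_0+1$. For vectors supported in $\supp(d')$,
define a norm $\Lambda$ and a ratio $R$ by
\[
\Lambda(x)=\Big(\sum_{i:\,d_i'>0}x_i^4/d_i'\Big)^{1/4},\qquad
R(x)=\Lambda(x)/\|x\| .
\]
We have
\begin{equation}\label{EQ:L4}
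\Lambda(x)\le\|x\|\ \text{ if }x\in W',\qquad
\Lambda(x)\le2\|x\|^{1/2}\ \text{ if }|x|\le4\sqrt{d'}.
\end{equation}
By Cauchy--Schwarz, $\|x\one_A\|^4\le\Lambda(x)^4d'(A)$. So
$R(z^0_+)R(z^0_-)\ge c_1$ for an absolute constant $c_1>0$. Let
$\tau=(1+10^{-4})^{1/4}$, and let $\ell$ be the least positive integer with
$\tau^\ell c_1\ge2$.

We construct $z^1,\dots,z^\ell\in\Sph$ such that
\begin{equation}\label{EQ:IND}
\|z^j_\pm\|\ge\frac{4^{-j}}{2C_0},\quad\ \dist(z^j_\pm,W')=O(\eps),\quad\
R(z^j_+)R(z^j_-)\ge\tau^jc_1-O(\sqrt\eps).
\end{equation}
The implied constants grow with $j$, but they remain absolute because $\ell$
is. The vector $z^0$ satisfies \eqref{EQ:IND}, and these conditions are not
affected by a change of sign. Given $z=z^j$, apply the Claim with $p$
proportional to $z_+^4/d'$. Then
\[
\Lambda(z_+f)=\beta\Lambda(z_+)\Big(\sum_ip_i(1+t_i)^2\Big)^{1/4}
\ge\beta\tau\Lambda(z_+),\qquad \|z_+f\|=\beta\|z_+\|+O(\eps).
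\]
The vector $v=P(z_+f-z_-)$ is within $O(\eps)$ of $z_+f-z_-$. So $v_+-z_+f$ and
$v_--z_-$ have norm $O(\eps)$. They are bounded coordinatewise by $4\sqrt{d'}$,
so \eqref{EQ:L4} gives
\[
R(v_+)\ge\tau R(z_+)-O(\sqrt\eps),\qquad R(v_-)\ge R(z_-)-O(\sqrt\eps).
\]
Furthermore, $v_-$ is within $O(\eps)$ of $W'$, and hence so is $v_+=v+v_-$.
Since $\|v\|\le\sqrt3$ and $\|v_\pm\|\ge\|z_\pm\|/\sqrt3-O(\eps)$, the vector
$z^{j+1}=v/\|v\|$ satisfies \eqref{EQ:IND}.

At the end, $R(z^\ell_+)R(z^\ell_-)\ge2-O(\sqrt\eps)$. On the other hand,
comparing $z^\ell_\pm$ with their projections onto $W'$ and using
\eqref{EQ:L4}, we get $R(z^\ell_\pm)\le1+O(\sqrt\eps)$. This contradiction
completes the proof.
\end{proof}

We record two consequences. The first extends the expander corollary of
\cite{Lov} to arbitrary multiplicity.

\begin{corollary}\label{COR:EXP}
If $\lambda'$ is the least eigenvalue larger than $\lambda_2$, then there is an
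eigenvector $y$ belonging to $\lambda_2$ for which $G_y^+$ and $G_y^-$ are
$\delta(\lambda'-\lambda_2)$-expanders.
\end{corollary}

\begin{proof}
If a set carries at most half of the weight of $G_y^+$ and has expansion less
than $c$, then its complement in $G_y^+$ also has expansion less than $c$. So
$N_c(y)\ge3$. The same holds for $G_y^-$, and Theorem~\ref{THM:MAIN}(b)
applies.
\end{proof}

Choosing the eigenvectors one after the other, we get a quantitative
counterpart of the theorem of Gladwell and Zhu.

\begin{corollary}
Every graph has an orthonormal eigenbasis $y^1,\dots,y^n$, with $y^k$ belonging
to $\lambda_k$, such that $N_{\delta\gamma_k}(y^k)<Ck$ whenever
$\lambda_k<\lambda_n$. Here $\gamma_k$ is the gap from $\lambda_k$ to the next
distinct eigenvalue.
\end{corollary}

Finally, we turn to the exact count for general $k$. Part (a) below is a robust
form of the minimal support argument. As is customary in sparse recovery, it
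replaces the size of the support by a concave function of the entries.

\begin{theorem}\label{THM:EXACT}
{\rm(a)} Some $y\in\Sph$ satisfies $N_c(y)\le k$ with
$c=\gamma/(2\cdot400^{k+1}r^3)$.

{\rm(b)} If $r=2$ and $k$ is even, then some $y\in\Sph$ satisfies
$N_{\gamma/2}(y)\le k$.
\end{theorem}

\begin{proof}
(a) Let $\Phi(x)=\sum_id_i^{3/4}|x_i|^{1/2}$. This function is subadditive, and
$\Phi(x)\le r^{3/4}\|x\|^{1/2}$ by H\"older's inequality. For $x\in W$, the
bound $|x_i|\le\sqrt{d_i}\|x\|$ gives $\Phi(x)\ge\|x\|^{1/2}$.

Let $y$ minimize $\Phi$ on $\Sph$, and suppose that $N_c(y)>k$. Take $k+1$
classes $S_1,\dots,S_{k+1}$ of a corresponding partition, and a unit vector
$x=\sum_jf_j\,y\one_{S_j}$ orthogonal to $U$ and to $y$. We may assume that
$|f_1|\ge\dots\ge|f_{k+1}|$. By \eqref{EQ:EASY} and \eqref{EQ:DIST}, the vector
$e=x-Px$ has $\|e\|^2<2c/\gamma$. As $Px\perp y$, we have for all $t>0$
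\[
\Phi(y)\le\Phi(y\pm tPx)\le\Phi(y\pm tx)+\sqrt t\,\Phi(e).
\]
Let $m_j=\Phi(x\one_{S_j})$. Averaging over the two signs and dividing by
$\sqrt t$, we get
\[
0\le\Phi(e)+\sum_{l:\,f_l\ne0}m_l\,\omega(t|f_l|),\qquad
\omega(u)=\frac{\sqrt{1+u}+\sqrt{|1-u|}-2}{2\sqrt u}.
\]
Here $\omega\le1$ everywhere, $\omega\le0$ on $(0,1]$, and
$\omega(1)=-1/(2+\sqrt2)$. Taking $t=1/|f_j|$ gives
$m_j\le(2+\sqrt2)\big(\Phi(e)+\sum_{l<j}m_l\big)$, which also holds if $f_j=0$.
By induction,
\[
\Phi(Px)\le\Phi(e)+\sum_jm_j\le(3+\sqrt2)^{k+1}\Phi(e).
\]
Taking fourth powers, $1-\|e\|^2\le380^{k+1}r^3\|e\|^2$. This contradicts
$\|e\|^2<2c/\gamma$.

(b) Let $a(y)$ be the number of eigenvalues less than $\gamma$ of the part of
$D_y$ on $\supp(y_+)$. Since $D_y(yf)$ is continuous in $y$, the function $a$
is lower semicontinuous. Suppose that $\nu_{k+1}(y)<\gamma$ on the whole circle
$\Sph$. Then \eqref{EQ:LOV} gives $a(y)+a(-y)=k+1$ for all $y$. So $a$ is
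continuous and therefore constant, which is impossible as $k+1$ is odd.
\end{proof}

\section{Examples}

The first example shows that the expansion in Theorem~\ref{THM:MAIN} has the
right order for every multiplicity, and that the eigenvector cannot be
arbitrary.

\begin{example}\label{EXA:STAR}
Let $G$ be the Cartesian product of the star $K_{1,p}$ and the complete graph
$K_q$, where $2\le q\le p$. The star has eigenvalues $0$, $1$ and $p+1$, and
$K_q$ has eigenvalues $0$ and $q$. So $\lambda_2=1$ has multiplicity $r=p-1$,
and $\gamma=q-1$. Its eigenvectors are constant on the copies of $K_q$ and
vanish on the central copy.

For every such eigenvector $y$, the $q$ copies of the star cut both $G_y^+$ and
$G_y^-$ into $q$ sets of expansion exactly $\gamma$. Thus $N_c(y)\ge2q$ for all
$c>\gamma$, and neither part of Theorem~\ref{THM:MAIN} can hold with
$\delta>1$. Moreover, a generic eigenvector has $p=r+1$ nodal domains.
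\end{example}

The second example shows that minimal support, which guarantees connectivity,
gives no bound on the expansion, even if $k=r=2$.

\begin{example}\label{EXA:MIN}
Take three disjoint cliques $Q_1,Q_2,Q_3$ of size $p\to\infty$. For each
ordered pair $i\ne j$, add a node $v_{ij}$ joined to two nodes of $Q_i$ and one
node of $Q_j$, using $18$ different neighbors. The symmetric group $S_3$ acts
on this graph.

A vector with sum $0$ on each clique has Rayleigh quotient at least $1/2$, so
$\lambda_4\ge1/2$. The combinations of the $\one_{Q_i}$ with sum $0$ have
Rayleigh quotient $6/p$, and they form an irreducible $2$-dimensional
representation of $S_3$. Hence $\lambda_2=\lambda_3\le6/p$, and
$\gamma\ge1/2-o(1)$.

Let $y$ be an eigenvector belonging to $\lambda_2$ with $\|y\|^2=6p$. Since
$\langle y,Ly\rangle\le36$, its entries on $Q_i$ are $t_i+o(1)$, where
$\sum_it_i=o(1)$ and $\sum_it_i^2=6+o(1)$. Its entry at $v_{13}$ is
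$(2t_1+t_3)/3+o(1)$. So the eigenvectors vanishing at $v_{13}$ satisfy
$(t_1,t_2,t_3)=\pm(1,1,-2)+o(1)$. They form a line, and therefore they have
minimal support. But $Q_1$ and $Q_2$ lie in the same support, and each of them
has expansion $O(1/p)$.
\end{example}

\end{document}
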